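\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RN}{R^\nabla}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\ms}{\mathfrak{s}}
\newcommand{\mJ}{\mathcal{J}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Finiteness for connection metrics]{Finiteness for connection metrics of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

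\begin{abstract}
We prove that, over a given compact simply connected Riemannian manifold, all vector bundles admitting a connection metric of nonnegative sectional curvature are associated to a single principal bundle. If the second Betti number vanishes, there are only finitely many of each rank. For principal bundles over spheres, we prove finiteness assuming only that the base is noncollapsed.
\end{abstract}
\maketitle

\section{Introduction}
Let $B$ be a compact Riemannian $n$-manifold with nonnegative sectional curvature, and let $E\ra B$ be a Euclidean vector bundle of rank $k$ with a compatible connection $\nabla$. Together with a rotationally symmetric metric on $\R^k$, these data determine a \emph{connection metric} on $E$, for which $E\ra B$ is a Riemannian submersion with totally geodesic fibers. Strake and Walschap~\cite{SW} showed that if this metric has nonnegative curvature, then
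\begin{equation}\label{E:SW}
\lb (D_X\RN)(X,Y)V,W\rb^2\leq |\RN(V,W)X|^2\, k_B(X,Y)
\end{equation}
for all $p\in B$, $X,Y\in T_pB$ and $V,W\in E_p$; see also~\cite[Section 1]{T2}. Here $k_B$ is the unnormalized sectional curvature of $B$, and $\lb \RN(V,W)X,Y\rb=\lb\RN(X,Y)V,W\rb$. The same inequality holds if the unit sphere bundle has a nonnegatively curved connection metric. We call $\nabla$ \emph{admissible} if it satisfies~\eqref{E:SW}.

Cheeger and Gromoll~\cite{CG} asked which vector bundles admit nonnegative curvature. All vector bundles over $S^4$ do~\cite{GZ}, and over any sphere every stable class has a representative that does~\cite{Rigas}. The obstructions in~\cite{BK1} require an infinite fundamental group. Connection metrics were proposed as a source of examples in~\cite{SW},~\cite{CDR},~\cite{Yang} and~\cite{T2}, so one would like to know which bundles carry admissible connections.

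Answers are known under stronger hypotheses. Guijarro, Sadun and Walschap~\cite{GSW} proved that the bundles with parallel connections over an irreducible simply connected symmetric space are all associated to its canonical principal bundle. Tapp~\cite{T3} proposed studying bounds like~\eqref{E:SW}, and proved that a connection over a round sphere is parallel if the left side vanishes along the geodesics from one point. The strict inequality implies fatness, which among $S^3$-bundles over $S^4$ singles out the Hopf bundle~\cite{DR}. There are also finiteness theorems for souls and submersions (\cite{BK2},~\cite{T1},~\cite[Section 8]{Kap}), but these assume bounds on the geometry of the total space. Inequality~\eqref{E:SW} supplies no such bound: it is homogeneous in $\RN$, and it has solutions with arbitrarily large curvature.

We will prove that, nevertheless, a version of the theorem of~\cite{GSW} holds for all admissible connections over every simply connected base:

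\begin{theorem}[Main Theorem]\label{T:main}
Let $B$ be a compact simply connected Riemannian manifold with nonnegative curvature. There is a principal bundle $P\ra B$ with compact connected structure group $K$ such that every vector bundle over $B$, of any rank, that carries an admissible connection is isomorphic to $P\times_\rho\R^k$ for some representation $\rho$ of $K$. If $b_2(B)=0$, then $K$ can be chosen semisimple.
\end{theorem}

Nothing is assumed about the size of $\RN$ or the geometry of the fibers. A semisimple group has finitely many representations of each dimension, which gives the first part of the following.

\begin{cor}\label{C:finite}
If $b_2(B)=0$, then only finitely many vector bundles of each rank over $B$ admit a nonnegatively curved connection metric inducing the given metric on $B$. For each $n\geq3$, $k$ and $\Lambda$, only finitely many rank $k$ bundles over $S^n$ admit a nonnegatively curved connection metric whose base satisfies $\sec\cdot\diam^2\leq\Lambda$.
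\end{cor}

There are infinitely many bundles of rank $2m$ over $S^{2m}$, and of each rank $k>2m$ over $S^{4m}$. So in these ranks, for $n\geq 4$, all but finitely many bundles are excluded. For principal bundles we can do without the upper curvature bound:

\begin{theorem}\label{T:principal}
Let $n\geq3$, let $v>0$, and let $G$ be a compact connected Lie group. Only finitely many principal $G$-bundles over $S^n$ admit a nonnegatively curved connection metric whose base satisfies $\vol\geq v\cdot\diam^n$.
\end{theorem}

These results concern connection metrics, and they retain some dependence on the geometry of the base. They do not settle the question of Cheeger and Gromoll.

In Section 2, we show that~\eqref{E:SW} controls the curvature separately on each $2$-plane of the fiber, and we bound the dimension of the holonomy group. This builds on an argument of Speran\c{c}a~\cite{Sp}. Section 3 contains examples. In Section 4, we show that the holonomy of a short loop is nearly central, even when the curvature is huge. The idea is that a rotation far from the center would force the curvature to vanish \emph{exactly} on certain planes, and the bundle would then split. We deduce the main theorem in Section 5, and prove Theorem~\ref{T:principal} by integral estimates in Section 6.

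\section{Set Up}
Throughout, $B$ is compact and simply connected, and we set $N=\binom n2$. Until Section 6, we scale the metric so that $0\leq\sec\leq1$, and all constants denoted by $C$ or implicit in $O(\cdot)$ depend only on $n$.

Identify $so(E_p)$ with $\Lambda^2E_p$ so that $\lb A,V\wedge W\rb=\lb AV,W\rb$. For $h\in SO(E_p)$ and $\xi\in so(E_p)$, we write $h\xi=\Ad_h\xi$, so that $h(V\wedge W)=hV\wedge hW$. Define the $2$-forms
$$\Omega_\xi=\lb\RN(\cdot,\cdot),\xi\rb,\qquad D_Z\Omega_\xi=\lb(D_Z\RN)(\cdot,\cdot),\xi\rb,$$
and let $\|\cdot\|$ denote the operator norm. Admissibility says that
\begin{equation}\label{E:xi}
(D_X\Omega_\xi)(X,Y)^2\leq|\Omega_\xi(X,\cdot)|^2\,k_B(X,Y)
\end{equation}
for every decomposable $\xi=V\wedge W$. We call $\nabla$ \emph{strongly admissible} if~\eqref{E:xi} holds for every $\xi\in so(E_p)$.

Let $\mh_p\subset so(E_p)$ be the holonomy algebra. These algebras form a parallel subbundle in which $\RN$ and $D\RN$ take their values. So $\Omega_\xi$ and $D\Omega_\xi$ depend only on the projection of $\xi$ to $\mh_p$.

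\begin{lem}\label{L:polar}
If~\eqref{E:xi} holds for $\xi\in so(E_p)$, and $\kappa$ is the largest sectional curvature at $p$, then $\|D_Z\Omega_\xi\|\leq\frac43\sqrt\kappa\,|Z|\,\|\Omega_\xi\|$ for all $Z\in T_pB$.
\end{lem}
\begin{proof}
Put $T(Z,X,Y)=(D_Z\Omega_\xi)(X,Y)$ and $M=\sqrt\kappa\,\|\Omega_\xi\|$, so that $|T(X,X,Y)|\leq M|X|^2|Y|$. By polarization, $S(Z,X,Y)=T(Z,X,Y)+T(X,Z,Y)$ is at most $2M$ in absolute value on unit vectors. The Bianchi identity gives
$$S(Z,X,Y)-S(Z,Y,X)=2T(Z,X,Y)-T(X,Y,Z)-T(Y,Z,X)=3T(Z,X,Y).\qedhere$$
\end{proof}

The last identity also shows that a radially symmetric connection, meaning one with $(D_X\RN)(X,Y)=0$ for all $X$ and $Y$, is parallel over any base.

\begin{lem}\label{L:transport}
Suppose that $\nabla$ is admissible and $\xi\in so(E_p)$ is decomposable, or that $\nabla$ is strongly admissible and $\xi$ is arbitrary. Let $\xi'$ be the parallel transport of $\xi$ along a path of length $\ell$, and let $\tau$ be Levi-Civita transport along this path. Then
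\begin{equation}\label{E:transport}
\|\tau^*\Omega_{\xi'}-\Omega_\xi\|\leq(e^{2\ell}-1)\|\Omega_\xi\|.
\end{equation}
In particular, if $\Omega_\xi=0$, then $\xi\perp\mh_p$.
\end{lem}
\begin{proof}
Parallel transport preserves decomposability, so Lemma~\ref{L:polar} applies along the whole path, and Gronwall's inequality gives~\eqref{E:transport}. If $\Omega_\xi=0$, then every parallel transport of $\xi$ is orthogonal to the values of $\RN$. The Ambrose--Singer theorem then gives $\xi\perp\mh_p$.
\end{proof}

Applying this to $\xi=V\wedge W$, we find that
\begin{equation}\label{E:span}
\mh_pV=\text{span}\{\RN(X,Y)V\mid X,Y\in T_pB\}\quad\text{for every }V\in E_p.
\end{equation}
This is Speran\c{c}a's refinement of the Ambrose--Singer theorem~\cite{Sp}, which he proved for totally geodesic Riemannian foliations by combining O'Neill's formula, the Bianchi identity and Gronwall's inequality. For us, the key will be the relative form of the estimate~\eqref{E:transport}.

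The bundle $E$ is a sum of parallel subbundles on which the holonomy group acts irreducibly, and each summand is admissible if $E$ is. We call such summands \emph{irreducible}. The holonomy group of an irreducible bundle is connected and compact~\cite[Appendix 5]{KN}.

\begin{prop}\label{P:dichotomy}
If $(E,\nabla)$ is admissible and irreducible, then its holonomy group $H$ has dimension at most $\binom{N+1}2$. If moreover $k>k_0:=N\binom{N+1}2$, then $\nabla$ is strongly admissible.
\end{prop}
\begin{proof}
Let $V\in E_p$ be a nonzero vector on a principal orbit of $H$. By~\eqref{E:span}, this orbit has dimension $d\leq N$. It spans $E_p$, so $H$ acts on it effectively by isometries, and $\dim H\leq\binom{d+1}2$.

Suppose that $AV=0$ for some nonzero $A\in\mh_p$. A principal isotropy group acts trivially on the normal space of its orbit, so $A$ has rank at most $d$. The span of the $H$-conjugates of $A$ has a basis consisting of at most $\dim H$ conjugates. The sum of their images is a nonzero invariant subspace, hence all of $E_p$. Thus $k\leq d\cdot\dim H\leq k_0$.

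So if $k>k_0$, the map $\mh_p\ra E_p$, $A\mapsto AV$, is injective, and its adjoint is surjective. The adjoint sends $W$ to the projection of $V\wedge W$ to $\mh_p$. Every $\xi$ therefore has the same projection as a decomposable element, and~\eqref{E:xi} holds for $\xi$.
\end{proof}

\section{Examples}
The following examples, which are not needed in the proofs, explain the form of the main theorem.

Parallel connections are admissible. Over a symmetric space $G/H$ of compact type, this includes the canonical connection in $G\times_\rho\R^k$ for every representation $\rho$ of $H$. So there are generally infinitely many admissible bundles when the rank is allowed to vary.

Over $\mathbb{CP}^m$, one can tensor a complex bundle of this kind with any power of the Hopf line bundle. The connection remains parallel, while its curvature becomes arbitrarily large in the direction of the complex structure. So admissibility does not bound $\RN$, and Corollary~\ref{C:finite} needs the hypothesis $b_2(B)=0$.

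The standard connection in the quaternionic Hopf bundle over the round $S^4$ is parallel and fat, so~\eqref{E:SW} is strict when the pairs $X,Y$ and $V,W$ are orthonormal. Every connection that is $C^2$-close to it is admissible. Thus, unlike parallel connections, admissible connections come in infinite-dimensional families. This is why the main theorem identifies bundles rather than connections.

\section{The holonomy of short loops}
In this section, $(E,\nabla)$ is admissible and irreducible with $k\geq2$. A loop at $p$ of length $\ell<\min\{1,\inj B\}$ bounds a cone of geodesics from $p$ with area $O(\ell^2)$. Its Levi-Civita holonomy is therefore $I+O(\ell^2)$. If $h\in SO(E_p)$ is its $\nabla$-holonomy, then~\eqref{E:transport} gives
\begin{equation}\label{E:loop}
\|\Omega_{h\xi}-\Omega_\xi\|\leq C\ell\,\|\Omega_\xi\|
\end{equation}
for decomposable $\xi$, and for all $\xi$ if $k>k_0$.

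\begin{prop}\label{P:large}
If $k>k_0$, then $\|\Ad_h-I\|\leq C\ell$ on $\mh_p$, with respect to any invariant inner product.
\end{prop}
\begin{proof}
By Lemma~\ref{L:transport}, $\xi\mapsto\|\Omega_\xi\|$ is a norm on $\mh_p$. By~\eqref{E:loop}, $\Ad_h-I$ has operator norm at most $C\ell$ with respect to it, so its spectral radius is at most $C\ell$. For an invariant inner product, $\Ad_h-I$ is a normal operator, so its norm equals its spectral radius.
\end{proof}

When the rank is small, we only have~\eqref{E:loop} for decomposable elements. It still forces all of the rotation angles of $h$ to nearly agree.

\begin{lem}\label{L:cluster}
If $k\leq k_0$, then $h+h^{-1}=2aI+O(\ell)$ for some $a\in\R$.
\end{lem}
\begin{proof}
Let $E_a$ and $E_b$ be eigenspaces of the symmetric operator $\frac12(h+h^{-1})$, with eigenvalues $a\neq b$. Both are $h$-invariant. Let $M$ be the maximum of $\|\Omega_{V\wedge W}\|$ over unit vectors $V\in E_a$ and $W\in E_b$. For such vectors, put $\xi_1=V\wedge h^{-1}W$ and $\xi_2=h^{-1}V\wedge W$. Then
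$$2(a-b)\,V\wedge W=(h\xi_1-\xi_1)-(h\xi_2-\xi_2).$$
So~\eqref{E:loop} gives $|a-b|M\leq C\ell M$. If $|a-b|>C\ell$, then $M=0$, and Lemma~\ref{L:transport} gives $\mh_pE_a\perp E_b$.

If the spectrum had a gap longer than $C\ell$, then $\mh_p$ would preserve the sum of the eigenspaces below the gap, contradicting irreducibility. So the spectrum has diameter at most $k_0C\ell$.
\end{proof}

\begin{prop}\label{P:small}
Suppose that $k\leq k_0$, that $\ell$ is small enough in terms of $n$, and that $12\ell<\inj B$. Then one of the following holds.
\begin{enumerate}
\item $\|\RN\|\leq2e^{2\diam B}\ell^{-2}$ on all of $B$.
\item For each $p\in B$ there is an orthogonal complex structure $J_p$ on $E_p$ with two properties. Some loop at $p$ of length at most $4\ell$ has holonomy $J_p+O(\ell)$. Every loop at $p$ of length at most $8\ell$ has holonomy $e^{\theta J_p}+O(\ell)$ for some $\theta\in\R$.
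\end{enumerate}
\end{prop}
\begin{proof}
Let $\lambda(p)=\|\RN_p\|$, which is the maximum of $\|\Omega_{V\wedge W}\|$ over unit vectors $V,W$. By~\eqref{E:transport}, $\lambda(q)\leq e^{2d(p,q)}\lambda(p)$. So if (1) fails, then $\lambda>2\ell^{-2}$ everywhere.

Fix $p$, write $\lambda=\lambda(p)$, and put $r=\sqrt{2/\lambda}<\ell$. Choose orthonormal $X,Y\in T_pB$ so that $A=\RN(X,Y)/\lambda$ has norm one. Consider
$$\sigma(t,\theta)=\exp_p\big(t(\cos\theta)X+t(\sin\theta)Y\big),\qquad 0\leq t\leq r,\quad0\leq\theta\leq\pi/2.$$
Let $h_\theta$ be the holonomy around the boundary of the sector $\sigma([0,r]\times[0,\theta])$. The standard formula for the variation of holonomy reads
$$\frac{d}{d\theta}h_\theta=\pm\left(\int_0^r\widehat R(t,\theta)\,dt\right)h_\theta,$$
where $\widehat R(t,\theta)$ is $\RN(\partial_t\sigma,\partial_\theta\sigma)$ transported radially back to $p$. By~\eqref{E:transport} and the Jacobi equation, $\widehat R(t,\theta)=t\lambda(A+O(r))$. The integral is therefore $A+O(r)$. So the boundary of the full sector, suitably oriented, has holonomy
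$$h_0=e^{\pi A/2}+O(r),$$
and its length is at most $4r$.

The eigenvalues of $A$ are $\pm ia_j$ with $0\leq a_j\leq1$, and the largest $a_j$ equals $1$. By Lemma~\ref{L:cluster}, the numbers $\cos(\pi a_j/2)$ agree up to $O(\ell)$. Hence $a_j=1+O(\ell)$ for every $j$. So $J=J_p=A(-A^2)^{-1/2}$ is a complex structure, and both $A$ and $h_0$ equal $J+O(\ell)$.

Now let $h$ be the holonomy of any loop at $p$ of length at most $8\ell$. Evaluating~\eqref{E:loop} on $(X,Y)$ gives $h^{-1}Ah=A+O(\ell)$, so $h$ commutes with $J$ up to $O(\ell)$. Applying Lemma~\ref{L:cluster} to $h$ and to $hh_0$, we find $a,b\in\R$ with
$$h+h^{-1}=2aI+O(\ell),\qquad (h-h^{-1})J=-2bI+O(\ell).$$
Thus $h=aI+bJ+O(\ell)$. Since $h$ is orthogonal, $a^2+b^2=1+O(\ell)$.
\end{proof}

\section{Admissible connections}
In this section, we prove the main theorem. The \emph{oscillation} of a matrix-valued cocycle $\{g_{ij}\}$ on an open cover $\{U_i\}$ is the supremum of $\|g_{ij}(x)-g_{ij}(y)\|$ over all $i,j$ and all $x,y\in U_i\cap U_j$. The following fact is standard. What matters is that $\epsilon$ does not depend on the cover.

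\begin{lem}\label{L:cocycle}
For each closed subgroup $L\subset O(m)$ there is $\epsilon>0$ such that, on any given finite open cover of $B$, the $L$-valued cocycles of oscillation at most $\epsilon$ define only finitely many principal $L$-bundles.
\end{lem}
\begin{proof}
Choose $\epsilon$ so that the nearest point projection $\Pi$ onto $L$, for the Euclidean metric on matrices, is defined and continuous within operator distance $3\epsilon$ of $L$. It commutes with left and right multiplication by $L$.

Cover $L$ by finitely many sets of diameter at most $\epsilon$, and choose a point in each nonempty $U_i\cap U_j$. Sort the cocycles according to which of these sets contain their values at the chosen points. There are finitely many classes, and two cocycles $g,g'$ in the same class are uniformly $3\epsilon$-close. For a partition of unity $\{\phi_j\}$, the maps $f_i=\sum_j\phi_j\,g'_{ij}g_{ji}$ are within $3\epsilon$ of $I$ and satisfy $f_i=g'_{il}f_lg_{li}$. So the maps $\Pi\circ f_i$ define an isomorphism between the two bundles.
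\end{proof}

Let $\mathcal G$ be a set of representatives for the isomorphism classes of compact connected Lie groups of dimension at most $\max\{\binom{N+1}2,\binom{k_0}2\}$. This set is finite. For each $G\in\mathcal G$ fix an invariant inner product on $\mg$, so that $G/Z(G)=\Ad(G)\subset O(\mg)$. Fix an $\epsilon=\epsilon(n)$ for which Lemma~\ref{L:cocycle} holds for all of these adjoint groups.

\begin{prop}\label{P:reduce}
There is $\delta>0$, depending only on $n$, a lower bound for $\inj B$ and an upper bound for $\diam B$, with the following property. Let $\{U_i\}$ be a finite open cover of $B$ with each $U_i$ contained in a ball $B(p_i,\delta)$. Then every irreducible admissible bundle is associated to a principal $G$-bundle $Q$, with $G\in\mathcal G$, such that $Q/Z(G)$ is defined by a cocycle on $\{U_i\}$ of oscillation at most $\epsilon$.
\end{prop}
\begin{proof}
Bundles of rank one are trivial, so assume $k\geq2$. Choose $\ell$ as in Proposition~\ref{P:small}, and small compared to $\epsilon$. We will take $\delta\leq\ell$. The balls $B_i=B(p_i,\ell)$ are convex and cover $B$.

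Choose an orthonormal frame at each $p_i$, and extend it by radial parallel transport to a frame $u_i$ over $B_i$. Put $g_{ij}=u_i^{-1}u_j$. For $x,y\in B_i\cap B_j$, the matrix $g_{ij}(x)^{-1}g_{ij}(y)$ represents, in the frame $u_j$, the holonomy around the geodesic quadrilateral with vertices $p_j,y,p_i,x$. This loop has length less than $4\ell$, and less than $4\delta$ if $x,y\in U_i\cap U_j$.

If $k>k_0$, let $Q$ be the holonomy bundle, and choose the frames in $Q$. Propositions~\ref{P:dichotomy} and~\ref{P:large} give the result.

If $k\leq k_0$ and alternative (1) of Proposition~\ref{P:small} holds, let $Q$ be the oriented frame bundle. On $\{U_i\}$, the cocycle $g_{ij}$ has oscillation at most $C\delta^2\sup\|\RN\|$. This gives the result when $\delta$ is small enough in terms of $\ell$ and $\diam B$.

Finally, suppose that alternative (2) holds. Extend $J_{p_i}$ by radial parallel transport to a complex structure $J_i$ over $B_i$. Let $x\in B_i\cap B_j$. Consider the loop that runs from $p_j$ through $x$ to $p_i$, follows the loop whose holonomy is close to $J_{p_i}$, and returns the same way. It has length at most $8\ell$, so $J_i(x)=e^{\theta J_j(x)}+O(\ell)$ for some $\theta$. Since $J_i$ is skew-symmetric,
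$$J_i=\pm J_j+O(\ell)\quad\text{on }B_i\cap B_j.$$
These signs are locally constant and form a $\Z_2$-valued cocycle. Since $B$ is simply connected, we can make them all positive by replacing some of the $J_i$ with their negatives.

Let $\{\phi_i\}$ be a partition of unity subordinate to $\{B_i\}$, and let $J$ be the orthogonal factor in the polar decomposition of $\sum\phi_iJ_i$. This is a smooth orthogonal complex structure on $E$, with $J=J_i+O(\ell)$ over $B_i$. The operator $\frac12(I-JJ_i)$ equals $I+O(\ell)$ and intertwines $J_i$ with $J$. The same is true of its orthogonal factor $w_i$.

Choose the frames $u_i$ to be unitary for $J_i$. Then the frames $w_iu_i$ are unitary for $J$, and their transition functions $g'_{ij}$ equal $g_{ij}+O(\ell)$. By alternative (2), $g'_{ij}(x)^{-1}g'_{ij}(y)$ is within $O(\ell)$ of the center of $U(k/2)$. So we can take $Q$ to be the unitary frame bundle of $(E,J)$.
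\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix a cover as in Proposition~\ref{P:reduce}. By Lemma~\ref{L:cocycle}, the pairs $(G,Q/Z(G))$ arising there fall into finitely many isomorphism classes. Choose a principal $G_\nu$-bundle $Q_\nu$ for each class, $\nu=1,\dots,m$.

The group $H^2(B;\Z)$ is free, of rank $b=b_2(B)$. Let $P_0$ be a principal $T^b$-bundle whose Chern classes form a basis of it. Every principal torus bundle over $B$ is induced from $P_0$ by a homomorphism of tori. Define $P$ as the fiber product
$$P=P_0\times_BQ_1\times_B\cdots\times_BQ_m,\qquad K=T^b\times G_1\times\cdots\times G_m.$$

Let $E$ be irreducible and admissible, with $Q$ as in Proposition~\ref{P:reduce}. For some $\nu$, $Q$ is a $G_\nu$-bundle with $Q/Z\cong Q_\nu/Z$, where $Z=Z(G_\nu)$. On a cover by contractible sets, we can choose cocycles for $Q$ and $Q_\nu$ with the same image in $G_\nu/Z$. Their ratio is a $Z$-valued cocycle. Since $B$ is simply connected, the resulting $Z$-bundle reduces to the identity component of $Z$, so it is induced from $P_0$ by a homomorphism $\chi:T^b\ra Z$. Then $Q$ is induced from $P_0\times_BQ_\nu$ by the homomorphism $(t,g)\mapsto\chi(t)g$. Thus $E$ is associated to $P$. A general admissible bundle is a sum of irreducible ones, so it is associated to $P$ as well.

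If $b=0$, then the torus bundle $P/[K,K]$ is trivial, so $P$ reduces to the semisimple group $[K,K]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:finite}]
Only the statement about spheres remains. If $n$ is odd, there are finitely many bundles of each rank, so assume that $n$ is even.

Suppose that infinitely many distinct rank $k$ bundles occur. Scale the base metrics to have $\diam=\sqrt\Lambda$, so that $0\leq\sec\leq1$. The Gauss--Bonnet formula bounds their volumes below, and Cheeger's lemma then bounds their injectivity radii below. By the Cheeger--Gromov compactness theorem, a subsequence converges uniformly after pulling back by diffeomorphisms; see~\cite{Pet} for both results. A diffeomorphism of $S^n$ has degree $\pm1$, so infinitely many distinct bundles remain.

A single cover now satisfies the hypothesis of Proposition~\ref{P:reduce} for all but finitely many metrics in the subsequence. The preceding proof then associates the corresponding bundles to one principal bundle with semisimple structure group, which is a contradiction.
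\end{proof}

\section{Principal bundles over noncollapsed spheres}
A connection metric on a principal $G$-bundle $Q$ is determined by a metric on $B$, a connection, and an invariant inner product on $\mg$. If it has nonnegative curvature, then O'Neill's formulas for the planes spanned by $X$ and $\xi+tY$ give~\eqref{E:xi} for every $\xi$ in the adjoint bundle; see~\cite{CDR} or~\cite{Sp}. So for a faithful representation $G\subset SO(k)$, the associated connection is strongly admissible.

In this section, $\nabla$ is strongly admissible, and we no longer assume that $\sec\leq1$. Let $s$ denote the scalar curvature of $B$. Since $\sec\geq0$, the curvature tensor of $B$ is bounded by $Cs$. Let $\ms=[\mh,\mh]$ be the semisimple part of the holonomy algebra bundle, and let $F$ be the $\ms$-component of $\RN$. We measure $|F|$ using the negative of the Killing form of $\ms$.

\begin{prop}\label{P:L1}
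$\int_B|F|\leq C(n)\int_Bs$.
\end{prop}
\begin{proof}
Assume that $\ms\neq0$. By Lemma~\ref{L:transport}, the map $\xi\mapsto\Omega_\xi$ identifies $\ms$ with a subbundle $U\subset\Lambda^2T^*B$. We give $U$ the metric induced from $\Lambda^2T^*B$. Define $L_Z:U\ra\Lambda^2T^*B$ by $L_Z\Omega_\xi=D_Z\Omega_\xi$, and extend it by zero on $U^\perp$. By Lemma~\ref{L:polar}, $|L|\leq C\sqrt s$.

There are two connections in $U$. One is the connection $\widehat\nabla$ transferred from $\ms$, which differs from the Levi-Civita derivative by $L$. The other is the projection $\nabla^U$ of the Levi-Civita derivative, which is compatible with the metric. Thus $\widehat\nabla=\nabla^U-a$, where $a$ is the $U$-component of $L$, and the second fundamental form of $U$ is the other component of $L$. The Gauss equation gives $|R^U|\leq Cs$. The curvature of $\widehat\nabla$ is therefore
\begin{equation}\label{E:beta}
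\beta=R^U-d^{\nabla^U}a+a\wedge a=-d^{\nabla^U}a+O(s).
\end{equation}

On the other hand, $\beta$ is $\ad F$, transferred to $U$. It vanishes nowhere, since the values of $F$ span $\ms$. Regard $F$ and $\beta$ as linear maps on $\Lambda^2TB$. The definition of $L$ says that $D_ZF=F\circ L_Z^T$, so
$$\nabla^U_Z\beta=\beta\circ L_Z^T+[a_Z,\beta],\qquad\text{and hence}\qquad|\nabla^U\beta|\leq C\sqrt s\,|\beta|.$$
Take the inner product of~\eqref{E:beta} with $\beta/|\beta|$ and integrate by parts. This gives
$$\int_B|\beta|\leq C\int_B\left(s+|a|\,\frac{|\nabla^U\beta|}{|\beta|}\right)\leq C\int_Bs.$$
Finally, $|F(X,Y)|^2=-\tr\big(\beta(X,Y)^2\big)\leq|\beta(X,Y)|^2$.
\end{proof}

Petrunin~\cite{Petrunin} proved that the integral of the scalar curvature over a unit ball in a complete $n$-manifold with $\sec\geq-1$ is bounded above in terms of $n$. So when $\diam B=1$, both $\int_Bs$ and $\int_B|F|$ are at most $C(n)$. We next improve the exponent.

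\begin{prop}\label{P:Lq}
If $\diam B=1$ and $\vol B\geq v$, then $\int_B|F|^q\leq C(n,v,q)$ for every $1\leq q<\infty$.
\end{prop}
\begin{proof}
In this proof, the positive constants $c$, $c'$ and $C$ may depend on $n$, $v$ and $q$. For a unit vector $X\in T_pB$, let $\gamma_X$ be its geodesic, and write $\Ric(t)=\Ric(\gamma_X'(t),\gamma_X'(t))$. Let $\mJ(X,t)$ be the volume density in polar coordinates at $p$, set equal to zero from the cut point on. Then $\mJ/t^{n-1}$ is nonincreasing in $t$ and at most $1$.

Choose $r$ so that a Euclidean ball of radius $2r$ has volume $v/2$. At least half of the volume of $B$ lies outside $B(p,2r)$. So for some $c>0$ and every $p$, the set
$$\Theta_p=\{X\in T_pB\mid |X|=1,\ \mJ(X,2r)\geq c\,(2r)^{n-1}\}$$
has measure at least $c$. Let $\Theta=\bigcup_p\Theta_p$, and put $I(X)=\int_0^r\sqrt{\Ric(t)}\,dt$. We claim that
\begin{equation}\label{E:moment}
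\int_\Theta e^{qI}\leq C
\end{equation}
with respect to the Liouville measure.

Let $X\in\Theta$, and put $w=(n-1)/t-\partial_t\log\mJ\geq0$. The Riccati inequality gives $(t^2w)'\geq t^2\Ric$. Therefore
$$\log(1/c)\geq\int_0^{2r}w\,dt\geq\int_0^{2r}t^{-2}\int_0^ty^2\Ric(y)\,dy\,dt\geq\frac12\int_0^ry\Ric(y)\,dy.$$
For $u>0$, put $\tau=re^{-u}$. The Cauchy--Schwarz inequality now gives $\int_\tau^r\sqrt{\Ric}\leq C\sqrt u$. For the remaining interval, we use the invariance of the Liouville measure under the geodesic flow. It shows that the integral of
$$\Big(\int_0^\tau\sqrt{\Ric}\Big)^2\leq\tau\int_0^\tau\Ric$$
over the unit tangent bundle is at most $C\tau^2\int_Bs\leq C\tau^2$. So $\int_0^\tau\sqrt{\Ric}\leq1$ outside a set of measure $C\tau^2$. We conclude that $I\leq1+C\sqrt u$ on $\Theta$ outside a set of measure $Ce^{-2u}$, which proves~\eqref{E:moment}.

Next apply~\eqref{E:xi} to the components of $F$ in a parallel orthonormal frame of $\ms$ along $\gamma_X$. Since $k_B(\gamma_X',Y)\leq\Ric\cdot|Y|^2$, Gronwall's inequality gives
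$$|F_p(X,\cdot)|\leq Ce^{I(X)}\,|F|(\gamma_X(t))\qquad\text{for }0\leq t\leq r.$$
The map $X\mapsto F_p(X,\cdot)$ is linear. So for small enough $c'$, we have $|F_p(X,\cdot)|\geq c'|F_p|$ outside a set of unit vectors of measure $c/2$. Take square roots, integrate over the remaining $X\in\Theta_p$ and over $t\in[r/2,r]$, and apply the Cauchy--Schwarz inequality. This yields
$$|F_p|\leq C\left(\int_{\Theta_p}e^I\right)\left(\int_{\Theta_p}\int_{r/2}^r|F|(\gamma_X(t))\,dt\,dX\right).$$
These geodesics are minimizing, and $\mJ\geq c(r/2)^{n-1}$ on the domain of integration. So the last factor is at most $C\int_B|F|\leq C$. Raising to the power $q$, integrating over $p$, and using Jensen's inequality and~\eqref{E:moment} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:principal}]
The space $BG$ is rationally a product of even-dimensional Eilenberg--MacLane spaces. So we may assume that $n=2m$, and a principal $G$-bundle over $S^n$ is then determined up to finitely many possibilities by the numbers $\int\Phi(\RN)$. Here $\Phi$ runs over a basis of the invariant polynomials of degree $m$ on $\mg$. These numbers lie in a fixed lattice, so it suffices to bound them.

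Scale the base to have diameter $1$, and write $\RN=F+F^z$, where $F^z$ takes values in the center of $\mh$. The holonomy group acts trivially on this center, so the components of $F^z$ are closed $2$-forms. They are exact because $n\geq3$. Each term of $\Phi(F+F^z)$ involving $F^z$ is the product of an exact form and a Chern--Weil form, so $\int\Phi(\RN)=\int\Phi(F)$.

There are finitely many conjugacy classes of semisimple subalgebras of $\mg$. Hence $|\Phi(F)|\leq C|F|^m$, with $C$ depending only on $n$, $G$ and $\Phi$. Proposition~\ref{P:Lq} now gives the required bound.
\end{proof}

This proof uses only strong admissibility. So Theorem~\ref{T:principal} also holds for vector bundles of rank $3$, where every $\xi$ is decomposable. By Proposition~\ref{P:dichotomy}, it holds for irreducible bundles of any fixed rank $k>k_0$ as well. We have not been able to remove the upper curvature bound for the remaining vector bundles.

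The main theorem also shows that the stabilization in the theorem of Rigas~\cite{Rigas} is unavoidable for connection metrics. In a $k$-dimensional representation of a fixed semisimple group, the weights have size $O(k)$. So for any fixed metric on $S^4$, an admissible bundle of rank $k$ satisfies $|p_1|\leq Ck^3$, where $C$ depends on the metric. Over the round sphere, the symmetric powers of the Hopf bundle attain this order of growth. It would be interesting to know whether, for round spheres, every bundle with an admissible connection is isomorphic to a homogeneous one.

\end{document}
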